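\documentclass[12pt,oneside]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coroll}{Corollary}
\newtheorem*{baker}{Baker's inequality}

\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\PP}{\mathbb{P}_1}

\title{Cycles for rational maps of good reduction:\\ a short and effective proof of Canci's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Let $K$ be a number field and let $S$ be a finite set of its places, the archimedean ones included. A theorem of Canci states that, in a cycle of $\PP(K)$ for a rational map with good reduction outside $S$, the ideals measuring the distances between the points have only finitely many possible ratios. We give a short proof whose only input from Diophantine approximation is the classical lower bound for $|1-u|_v$, where $u$ is an $S$-unit. It needs neither the unit equation in three unknowns, nor Siegel's theorem on elliptic curves, nor a prior bound for the length of a cycle. Unlike the original proof, it is effective. We also recover the finiteness, up to ${\rm PGL}_2(R_S)$, of the cycles with two prescribed consecutive points.
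\end{abstract}

\section{Introduction}

Let $K$ be a number field, $S$ a finite set of places of $K$ which contains the archimedean places, and $R_S$ the ring of $S$-integers. A nonconstant rational map $\Phi\colon\PP\to\PP$ over $K$ has \emph{good reduction outside $S$} if its degree does not drop on reduction modulo any prime $\p\notin S$. Its iterates then have the same property. By an \emph{$(S,n)$-cycle} we mean an ordered $n$-tuple $(P_0,\ldots,P_{n-1})$ of distinct points of $\PP(K)$ such that $\Phi(P_i)=P_{i+1}$ for some such map, the indices being read modulo $n$. Two cycles are \emph{equivalent} if an element of ${\rm PGL}_2(R_S)$ carries one to the other.

The length $n$ was bounded by Narkiewicz \cite{N} for polynomials, and by Morton and Silverman \cite{MS1} for rational maps of degree at least $2$. Halter-Koch and Narkiewicz \cite{HN} obtained finiteness theorems for polynomial cycles themselves. Canci \cite{C} passed to rational maps, and one consequence of his work is the following.

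\begin{coroll}\label{two}
The number of inequivalent cycles, for maps with good reduction outside $S$, in which a given point $P_0$ is followed by a given point $P_1$ is bounded in terms of $S$ and $K$.
\end{coroll}

His main theorem is phrased in terms of the logarithmic distance of \cite{MS2}. For $P=[x:y]$ and $P'=[x':y']$ put
\[
\delta_\p(P,P')=v_\p(xy'-x'y)-\min\{v_\p(x),v_\p(y)\}-\min\{v_\p(x'),v_\p(y')\},
\]
and, if $P\neq P'$, put $\I(P,P')=\prod_{\p\notin S}\p^{\delta_\p(P,P')}$. For a cycle we write $\I_i=\I(P_0,P_i)$.

\begin{teo}\label{main}
There is a finite set $\mathbb{I}_S$ of ideals of $R_S$, effectively computable from $S$ and $K$, such that
\[
\I_i\I_1^{-1}\in\mathbb{I}_S\qquad(1\leq i\leq n-1)
\]
for every $n$ and every $(S,n)$-cycle.
\end{teo}

Without the effectivity this is \cite[Theorem 1]{C}. As in that paper, the proof also gives a classification up to projective transformations.

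\begin{coroll}\label{proj}
There is an effectively computable finite set $\mathcal N$ of tuples of points of $\PP(K)$ such that every $(S,n)$-cycle, whatever $n$, is carried into $\mathcal N$ by an element of ${\rm PGL}_2(K)$.
\end{coroll}

The proof in \cite{C}, the only one known to us, first assumes that $R_S$ is principal. It bounds $\I_2\I_1^{-1}$ by a case analysis on the factorization of $n$, and then treats $\I_4\I_1^{-1}$ and $\I_3\I_1^{-1}$. It applies Siegel's theorem to auxiliary elliptic curves, and it quotes the bound for $n$ from \cite{MS1}. The hardest case is $n=6$, which leads to a unit equation in three unknowns and to a study of its vanishing subsums. That equation rests on the Subspace Theorem and makes the result ineffective.

We bound $\I_2\I_1^{-1}$ and $\I_3\I_1^{-1}$ together, and there are only two cases. If $4\mid n$, one cross-ratio of the cycle is a unit $u$ such that $1-u$ generates the square of an ideal. If $4\nmid n$, five consecutive points give two units $\alpha,\beta$ such that $1-\alpha$ and $1-\beta$ generate the same ideal and $1-(1-\alpha)(1-\beta)$ generates a square. Proposition \ref{units} shows that each situation has finitely many solutions. Its second part is the main new step, and it covers $n=6$ with no special treatment. The bound for $n$ then follows in a few lines.

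Several ingredients are due to others. Cross-ratios of periodic points were used as a source of units by Morton and Silverman \cite{MS2}. The passage to cycles of prime power length goes back to Narkiewicz \cite{N}. The use of squares of ideals, and the final recovery of a cycle from its consecutive cross-ratios, are taken from Canci \cite{C}. Extracting square roots to create new units is Siegel's device \cite{Si}. Applying Baker's inequality to an auxiliary unit which is close to $1$ at one place is the method of Bilu \cite{B} and Levin \cite{L}. No result of \cite{C} is assumed.

\section{Units and squares of ideals}

The following notation is used throughout.
\begin{itemize}
\item[$(x)$] the fractional ideal $xR_S$, for $x\in K^*$;
\item[$L$] a number field;
\item[$T$] a set of $t<\infty$ places of $L$, containing the archimedean ones;
\item[$|\cdot|_v$] the absolute value at $v$ which extends the usual real or $p$-adic one;
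\item[$H$] the absolute multiplicative Weil height.
\end{itemize}
Recall that $H(x^k)=H(x)^{|k|}$, $H(xy)\leq H(x)H(y)$ and $H(x+y)\leq 2H(x)H(y)$. The elements of $L$ of bounded height form a finite, computable set. Only the places of $T$ contribute to the height of a $T$-unit $u$, so
\begin{equation}\label{place}
|u|_v\geq H(u)^{1/t}\quad\text{for some }v\in T.
\end{equation}

We quote one result from the theory of linear forms in logarithms; see \cite[Section 3.3]{L} or \cite[Section 4.2]{EG}. With an ineffective constant it is also a consequence of Roth's theorem.

\begin{baker}
For every $\varepsilon>0$ there is an effectively computable $c=c(L,T,\varepsilon)>0$ such that
\begin{equation}\label{baker}
|1-u|_v\geq c\,H(u)^{-\varepsilon}
\end{equation}
for all $v\in T$ and all $T$-units $u\neq1$.
\end{baker}

In particular, \emph{the unit equation $u+u'=1$ has finitely many solutions in $T$-units, and they can be computed}. Indeed, (\ref{place}) applied to $1/u'$ gives a place with $|1-u|_v\leq H(u')^{-1/t}$. Since $H(u)\leq2H(u')$, inequality (\ref{baker}) with $\varepsilon=1/(2t)$ bounds $H(u')$.

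\begin{prop}\label{units}
The following sets are finite and effectively computable:
\begin{enumerate}
\item[(a)] the set of $S$-units $u\neq1$ such that $(1-u)$ is the square of an ideal;
\item[(b)] the set of pairs of $S$-units $\alpha,\beta\neq1$ such that $(1-\alpha)=(1-\beta)$ and $1-(1-\alpha)(1-\beta)$ generates the square of a nonzero ideal.
\end{enumerate}
\end{prop}

\begin{proof}
It suffices to bound the heights. The conditions persist when $S$ is enlarged, so we may suppose that $6\in R_S^*$ and that $R_S$ is principal. Let $L$ be obtained from $K$ by adjoining the square roots of all $S$-units. It is a number field because $R_S^*$ is finitely generated. Every generator of the square of an ideal of $R_S$ is a unit times a square, so it has a square root in $L$. Let $T$ be the set of places of $L$ above $S$.

(a) The $T$-integers $(1\pm\sqrt{1-u})/2$ have product $u/4$ and sum $1$. They therefore solve the unit equation.

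(b) Put $\xi=(1-\alpha)(1-\beta)$. Both $(\xi)$ and $(\xi-1)$ are squares, so the numbers
\[
\eta^{\pm1}=1-2\xi\pm2\sqrt{\xi(\xi-1)}
\]
lie in $L$. They are $T$-integers with product $1$, hence $T$-units, and
\begin{equation}\label{eta}
(1-\eta)(1-\eta^{-1})=4(1-\alpha)(1-\beta).
\end{equation}
Up to $T$-units the left side is $(1-\eta^{-1})^2$ and the right side is $(1-\alpha^{-1})^2$. Hence, for either choice of $\eta$,
\[
w=\frac{1-\eta^{-1}}{1-\alpha^{-1}}
\]
is a $T$-unit.

By symmetry assume $H(\beta)\leq H(\alpha)=:X$, and suppose that $X$ is large. The constants implied by $\ll$ and $\gg$ below are effective and depend only on $L$ and $T$. The displayed formulas give $H(\xi)\ll X^2$, $H(\eta)\ll X^4$ and $H(w)\ll X^5$.

Put $\kappa=1/(2t)$. By (\ref{place}) there is $v\in T$ with $|\alpha|_v\geq X^{2\kappa}$, and by (\ref{baker}) we have $|1-\beta|_v\gg X^{-\kappa}$. So the right side of (\ref{eta}) is $\gg X^\kappa$ at $v$. After exchanging $\eta$ and $\eta^{-1}$ if necessary, we get $|\eta|_v\gg X^\kappa$. Therefore
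\[
|1-w|_v=\left|\frac{\eta^{-1}-\alpha^{-1}}{1-\alpha^{-1}}\right|_v\ll X^{-\kappa}.
\]
If $w\neq1$, then (\ref{baker}) with $\varepsilon=\kappa/10$ gives $|1-w|_v\gg X^{-\kappa/2}$, so $X$ is bounded. If $w=1$, then $\eta=\alpha$, and (\ref{eta}) becomes $1-\alpha^{-1}=4(1-\beta)$. This is the unit equation
\[
\frac{4\beta}{3}-\frac{1}{3\alpha}=1,
\]
so $X$ is again bounded.
\end{proof}

\section{Cycles for rational maps}

We need two elementary properties of the logarithmic distance \cite[Propositions 5.1 and 5.2]{MS2}:
\[
\delta_\p(P,P'')\geq\min\{\delta_\p(P,P'),\delta_\p(P',P'')\},\qquad
\delta_\p(\Phi(P),\Phi(P'))\geq\delta_\p(P,P').
\]
The second holds when $\Phi$ has good reduction at $\p$.

For an $(S,n)$-cycle and $i\not\equiv0\pmod n$, write $\C_i=\I_i\I_1^{-1}$. The next lemma is well known (compare \cite[Proposition 6.1]{MS2}).

\begin{lemma}\label{div}
Let $i,j\not\equiv0\pmod n$. Then $\I(P_k,P_{k+i})=\I_i$ for all $k$. The ideal $\C_i$ is integral, and it divides $\C_j$ whenever $\gcd(i,n)$ divides $j$. In particular $\C_i$ depends only on $\gcd(i,n)$, and $\C_i=R_S$ when $\gcd(i,n)=1$.
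\end{lemma}

\begin{proof}
For $\p\notin S$, the sequence $k\mapsto\delta_\p(P_k,P_{k+i})$ is nondecreasing and periodic, hence constant. If $\gcd(i,n)$ divides $j$, then $j\equiv mi\pmod n$ for some $m\geq1$. The triangle inequality along $P_0,P_i,\ldots,P_{mi}$ shows that $\I_i$ divides $\I_j$. Taking $i=1$ gives the integrality.
\end{proof}

Choose any homogeneous coordinates $P_i=[x_i:y_i]$ and put $[i,j]=x_iy_j-x_jy_i$. Four distinct points of the cycle have the cross-ratio
\[
\varrho(i,j,k,l)=\frac{[i,k]\,[j,l]}{[i,j]\,[k,l]}\in K\setminus\{0,1\}.
\]
It is invariant under ${\rm PGL}_2(K)$ and satisfies
\begin{equation}\label{rules}
\varrho(i,j,k,l)+\varrho(i,j,l,k)=1,\qquad
\varrho(i,j,k,l)\,\varrho(i,m,j,l)=\varrho(i,m,k,l).
\end{equation}
Each point occurs once in the numerator and once in the denominator, so the minima in the definition of $\delta_\p$ cancel. Lemma \ref{div} therefore gives
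\begin{equation}\label{ideal}
\bigl(\varrho(i,j,k,l)\bigr)=\frac{\C_{k-i}\,\C_{l-j}}{\C_{j-i}\,\C_{l-k}}.
\end{equation}
In particular, for $2\leq m\leq n-2$ the number $\sigma_m=\varrho(0,1,m,m+1)$ satisfies
\begin{equation}\label{sigma}
(\sigma_m)=\C_m^2,\qquad(1-\sigma_m)=\C_{m-1}\C_{m+1}.
\end{equation}

\subsection{Proof of Theorem \ref{main}}

\begin{lemma}\label{first}
There is an effectively computable finite set $\mathcal F$ of nonzero ideals of $R_S$ with the following properties, for every $n$ and every $(S,n)$-cycle:
\begin{enumerate}
\item if $\ell$ is a prime and $\ell^2\mid n$, then $\C_{n/\ell}\in\mathcal F$;
\item if $n\geq4$, then $\C_2,\C_3\in\mathcal F$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{1.} Put $m=n/\ell$. Every prime factor of $n$ divides $m$, so $m-1$ and $m+1$ are coprime to $n$. By (\ref{sigma}), $u=1-\sigma_m$ is an $S$-unit with $(1-u)=\C_m^2$. Proposition \ref{units}(a) leaves finitely many possibilities for $u$, hence for $\C_m$.

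\emph{2.} If $4\mid n$, then $\gcd(2,n)$ and $\gcd(3,n)$ divide $n/2$. So $\C_2$ and $\C_3$ divide $\C_{n/2}$, to which part 1 applies.

If $4\nmid n$, then $n\geq5$ and $\C_4=\C_2$. Put
\[
\alpha=\varrho(0,2,4,3),\qquad\beta=\varrho(0,1,4,2).
\]
By (\ref{rules}) we have
\[
1-\alpha=\varrho(0,2,3,4),\qquad1-\beta=\varrho(0,1,2,4),\qquad(1-\alpha)(1-\beta)=\sigma_3.
\]
Formulas (\ref{ideal}) and (\ref{sigma}) now give
\[
(\alpha)=(\beta)=\C_4\C_2^{-1}=R_S,\qquad(1-\alpha)=(1-\beta)=\C_3,\qquad(1-\sigma_3)=\C_2^2.
\]
Proposition \ref{units}(b) leaves finitely many possibilities for the pair $\alpha,\beta$, hence for $\C_2$ and $\C_3$.
\end{proof}

The length of a cycle could now be bounded by quoting \cite{MS1}. A cruder bound is enough, and it follows directly from Lemma \ref{first}.

\begin{lemma}\label{length}
Fix a prime $\q\notin S$ which divides no member of $\mathcal F$, and let $N$ be the size of its residue field. The length of every $(S,n)$-cycle divides $(N+1)!$.
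\end{lemma}

\begin{proof}
If a prime power $\ell^e$ divides $n$, then the points $P_{jn/\ell^e}$ form an $(S,\ell^e)$-cycle for an iterate of the map. So it suffices to prove $n\leq N+1$ when $n=\ell^e$, and we may assume $n\geq4$.

Every $\C_i$ then divides $\C_{n/\ell}$, which equals $R_S$ if $e=1$ and lies in $\mathcal F$ if $e\geq2$. By (\ref{ideal}), all cross-ratios of the cycle are units at $\q$. Put $z_j=\varrho(0,1,j,2)$ for $3\leq j\leq n-1$. By (\ref{rules}), the numbers $z_j$, $1-z_j$ and $1-z_j/z_k$ (for $j\neq k$) are such cross-ratios. Hence the $z_j$ have distinct residues modulo $\q$, none equal to $0$ or $1$. This gives $n-3\leq N-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{proj}]
Let $S'$ consist of $S$ and the primes dividing some member of $\mathcal F$. For a cycle of length $n\geq4$ put $r_k=\varrho(k,k+1,k+2,k+3)$. By (\ref{rules}) and (\ref{ideal}),
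\[
(r_k)=\C_2^2,\qquad(1-r_k)=\C_3.
\]
So $r_k$ and $1-r_k$ are $S'$-units with sum $1$, and $r_k$ lies in a fixed computable finite set.

Move $P_0,P_1,P_2$ to $0,1,\infty$ by an element of ${\rm PGL}_2(K)$. Each further point $P_{k+3}$ is determined by $r_k$ and the three preceding points, and $n$ is bounded by Lemma \ref{length}. Only finitely many tuples arise in this way, and they can be listed. For each $n\leq3$, all $n$-tuples of distinct points form a single orbit. This proves Corollary \ref{proj}.

Finally, $\C_1=\C_{n-1}=R_S$. For $2\leq i\leq n-2$ we have $\C_i^2=(\sigma_i)$, and $\sigma_i$ is a cross-ratio of a tuple in $\mathcal N$. So the ideals $\C_i=\I_i\I_1^{-1}$ lie in a computable finite set $\mathbb{I}_S$.
\end{proof}

\subsection{Proof of Corollary \ref{two}}

In \cite{C} this corollary is deduced by means of the theorem of Birch and Merriman on binary forms \cite{BM}. We give a direct argument. The independence of the bound from $P_0,P_1$ comes from the standard device of reducing the multiplier modulo a prime, as in \cite{MS1}.

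\begin{proof}
By Corollary \ref{proj}, it suffices to count the cycles which begin with $P_0,P_1$ and lie in one ${\rm PGL}_2(K)$-orbit. We may assume $n\geq3$. Fix one such cycle $(P_i)$, and let $\pi$ be the projection of $K^2$ onto the line $P_1$ along the line $P_0$. Any other such cycle is $(P_i')=(g_\lambda P_i)$, where $g_\lambda=1+(\lambda-1)\pi$ and $\lambda\in K^*$.

The two cycles have the same $\I_1$ and the same $r_0$. (For $n=3$ the formula for $r_0$ gives $1$.) Since $(r_0)=\C_2^2$, they have the same $\I_2$. Now $\lambda$ is a cross-ratio of $P_0,P_2,P_2',P_1$, and
\[
(\lambda)=\frac{\I(P_0,P_2')\,\I(P_1,P_2)}{\I(P_0,P_2)\,\I(P_1,P_2')}=R_S.
\]
Let $U$ be the group of $S$-units congruent to $1$ modulo $\I_1$. The entries of $\pi$ lie in $\I_1^{-1}$, so $g_u\in{\rm GL}_2(R_S)$ for $u\in U$. Hence the equivalence class of $(P_i')$ depends only on the coset $\lambda U$. The abelian group $R_S^*/U$ is generated by $|S|$ elements, so at most $M^{|S|}$ of its elements have order dividing a given $M$. It is therefore enough to find $M\geq1$, depending only on $n$ and $r_0$, such that $\lambda^M\in U$.

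Let $\p^e$, with $e\geq1$, exactly divide $\I_1$. After a change of coordinates invertible at $\p$, the points $P_i$ have affine coordinates $t_i\equiv0\pmod{\p^e}$, with $t_0=0$. By good reduction, the map $\Phi$ is a power series at $0$ with $\p$-integral coefficients. So the quotients
\[
\mu_i=\frac{t_{i+2}-t_{i+1}}{t_{i+1}-t_i}
\]
are all congruent modulo $\p^e$ to one number $\mu$, the derivative of $\Phi$ at $0$. Their product is $1$, so $\mu^n\equiv1$. Define $\mu_i'$ and $\mu'$ likewise for the second cycle.

The transformation $g_\lambda$ multiplies the coordinate $z/(z-t_1)$ by $\lambda$. Evaluating at $P_2$ gives $\lambda(1+1/\mu_0)=1+1/\mu_0'$. Also $r_0=(1+\mu_0)(1+1/\mu_1)$, and similarly for the second cycle. Thus, modulo $\p^e$,
\[
\lambda(1+1/\mu)\equiv1+1/\mu',\qquad r_0\equiv\mu(1+1/\mu)^2\equiv\mu'(1+1/\mu')^2.
\]
It follows that $\mu'\lambda^2r_0\equiv\mu r_0$, and hence $\lambda^{2n}r_0\equiv r_0$. This holds for each such $\p$, so $x=\lambda^{2n}$ satisfies $r_0(x-1)\in\I_1$.

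Choose a positive integer $a\in r_0R_S$, and let $b$ be the order of $(R_S/aR_S)^*$. Then
\[
1+x+\cdots+x^{ab-1}\equiv a(1+x+\cdots+x^{b-1})\equiv0\pmod a.
\]
Therefore $x^{ab}-1\in\I_1$, and $M=2nab$ has the required property.
\end{proof}

\end{document}
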